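\documentclass[a4paper]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{ht}

\title[An elementary algorithm for Harder-Narasimhan filtrations]{An elementary algorithm for Harder-Narasimhan filtrations of representations of acyclic quivers}
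\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a slope function on an acyclic quiver $Q$ and a representation $M$ of $Q$. Cheng proved that, over an infinite field, the Harder-Narasimhan filtration of $M$ can be computed deterministically in time polynomial in the dimension, the weights and the number of paths. We give a short proof by linear algebra that uses no algorithm for noncommutative rank or shrunk subspaces. It works over every field, and the bound involves the number of arrows in place of the number of paths. The inequality behind the proof also identifies the smallest witness to the discrepancy and Kempf's maximally destabilizing one parameter subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to compute the Harder-Narasimhan filtration of a quiver representation by taking sums, intersections, images and preimages of subspaces. This gives a short proof of the main theorems of Cheng \cite{Che}.

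Three objects measure the instability of a representation $M$. The first is the \emph{discrepancy} $\disc(M,\Theta)=\max_{N\subseteq M}\Theta(N)$ of Chindris and Kline \cite{CK}, which records how badly King's criterion \cite{Kin} fails for a weight $\Theta$. The second is the Harder-Narasimhan filtration for a slope $\mu=\Theta/\kappa$ \cite{HdlP}. The third is Kempf's maximally destabilizing one parameter subgroup \cite{Kem}. Zamora \cite{Zam} expressed the third in terms of the second, and Cheng computed the second by repeatedly computing the first.

Cheng's proof has three layers. The filtration is reduced to a sequence of discrepancy problems on subquotients of $M$. Each of these is reduced, following Huszar \cite{Hus}, to finding a shrunk subspace of a matrix space built from the paths of $Q$. That problem is solved by the noncommutative rank algorithm of Ivanyos, Qiao and Subrahmanyam \cite{IQS}, which rests on blow-ups, Wong sequences and explicit division algebras. Iwamasa, Oki and Soma \cite{IOS} later obtained, for complex representations, a bound polynomial in the size of $Q$. They use principal partitions for the first layer, submodularity for the second, and the operator scaling algorithm of \cite{FSG} for the third. An alternative for the third layer over any field is due to Hamada and Hirai \cite{HH}. It uses the CAT(0) property of orthoscheme complexes, the computation of resolvents, and a convergence theorem for the splitting proximal point method.

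The proof here needs none of the three layers. We keep a single filtration of $M$, indexed by real numbers called levels, and alternate two moves. A \emph{relabeling} moves the levels at each vertex $v$ slightly towards $\Theta(v)/\kappa(v)$. The terms of the filtration may then fail to be subrepresentations. We repair them by \emph{pushes}
\[
(X_v,\,X_w)\longmapsto (X_v\cap a^{-1}X_w,\ X_w+aX_v)
\]
along arrows $a:v\to w$. The main observation is that a push preserves inclusions and total dimension and fixes every subrepresentation. It therefore cannot increase the distance to the unknown Harder-Narasimhan filtration, and it can replace the projection step in gradient descent. After polynomially many rounds, the Harder-Narasimhan filtration appears exactly at the large gaps between levels.

Several ingredients are borrowed. The push is modeled on the linear Dyson transform used by Hou, Leung and Xiang \cite{HLX}, and the names of the two moves come from network flows \cite{GT}. The distance between filtrations and the variational inequality of Lemma \ref{key} belong to the convex-geometric view of Harder-Narasimhan theory; see Cornut \cite{Cor}. Finding an exact optimal subspace by approximate optimization over weighted flags is the idea of \cite{HH}, and Hirai \cite{Hir} uses subgradients on weighted flags for fractional subspace packing. The recursion for step size $1/t$ is classical; see \cite[Section 2.1]{NJLS}. Our contribution is the use of pushes to join these into a direct proof.

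\subsection{The main results}
Let $M\neq 0$ be a representation of an acyclic quiver $Q$ over an arbitrary field $k$. Let $\Theta,\kappa$ be integer weights with $\kappa(v)\geq 1$ at every vertex, and let $0=M_0\subsetneq\cdots\subsetneq M_r=M$ be the Harder-Narasimhan filtration for $\mu=\Theta/\kappa$. Put
\[
n=\sum_v\dim M_v,\qquad K=\kappa(M)\geq n,\qquad \Omega=\max\big(1,\max_v|\Theta(v)|\big).
\]

\begin{thmx}\label{A}
Let $l$ be the number of quotients $M_i/M_{i-1}$ of positive slope. Then $\Theta(M_l)=\disc(M,\Theta)$, and every subrepresentation that attains $\disc(M,\Theta)$ contains $M_l$. In particular, if $M$ is unstable and $\Theta(M)=0$, every such subrepresentation contains $M_1$.
\end{thmx}

\begin{thmx}[Theorems \ref{main} and \ref{kempf}]\label{B}
Algorithm \ref{alg} computes the Harder-Narasimhan filtration of $M$ deterministically, in time polynomial in $\Omega$, $K$ and the size of $Q$. If $k$ is algebraically closed and $M$ is unstable, an explicit formula turns the output into a maximally destabilizing one parameter subgroup.
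\end{thmx}

As in \cite{Che}, an arithmetic operation or zero test in $k$ counts as one step. Vertices and arrows are paths, so these statements contain Theorems A and B of \cite{Che}, including the bound of \cite[Theorem 3.7]{Che} and the bipartite case. Beyond Gaussian elimination, the proofs use two standard facts: the Harder-Narasimhan filtration exists, and two flags in a vector space have a common adapted basis. We make no attempt to optimize the exponents.

\subsection{Outline of the paper}
Section \ref{stab} fixes notation and derives the one inequality we need from semistability. Section \ref{results} proves Theorem \ref{A} and the algorithmic part of Theorem \ref{B}. Section \ref{complete} treats one parameter subgroups, and Section \ref{example} runs the algorithm on an example. Appendix \ref{bits}, which the main theorems do not use, bounds the bit complexity when $k=\mathbf Q$.

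\section{Slope stability and weighted filtrations}\label{stab}

In this section we regard the Harder-Narasimhan filtration as a weighted filtration, define the distance to it, and prove Lemma \ref{key}.

\subsection{Set up}
The quiver $Q$ has finite sets $Q_0$ of vertices and $Q_1$ of arrows, and no oriented cycle. The representation $M$ is given by spaces $M_v=k^{\mathbf d_v}$ and a matrix for each arrow $a:v\to w$. We denote the map $M_v\to M_w$ by $a$ as well. We delete the vertices with $M_v=0$, so that $|Q_0|\leq n$ and $\kappa(v)\leq K$ for all $v$.

A \emph{graded subspace} is a sum $X=\bigoplus_v X_v$ of subspaces $X_v\subseteq M_v$. It is \emph{closed under} $a:v\to w$ if $aX_v\subseteq X_w$, and it is a \emph{subrepresentation} if it is closed under every arrow. For a weight $\theta\in\mathbf Z^{Q_0}$ we put $\theta(X)=\sum_v\theta(v)\dim X_v$. A \emph{basis} of $M$ always means a union of bases of the $M_v$. For a basis vector $e\in M_v$ we write $\theta_e=\theta(v)$. Thus $\sum_e\kappa_e=K$.

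\subsection{Slope stability}
A nonzero representation $G$ is \emph{semistable} if $\mu(N)\leq\mu(G)$ for all its nonzero subrepresentations $N$, and \emph{unstable} otherwise.

\begin{theorem}[{\cite[Theorem 2.5]{HdlP}}]
There is exactly one chain of subrepresentations $0=M_0\subsetneq\cdots\subsetneq M_r=M$ whose quotients $G_i=M_i/M_{i-1}$ are semistable with slopes $\mu_1>\cdots>\mu_r$.
\end{theorem}

This chain is the \emph{Harder-Narasimhan filtration}. Its first term $M_1$ is called the scss subrepresentation in \cite{Che}. Since $\mu_i=\Theta(G_i)/\kappa(G_i)$ and $\kappa(G_i)+\kappa(G_{i+1})\leq K$, we have
\begin{equation}\label{gap}
|\mu_i|\leq\Omega,\qquad \mu_i-\mu_{i+1}\geq\frac{1}{\kappa(G_i)\kappa(G_{i+1})}\geq\frac{4}{K^2}.
\end{equation}

\subsection{Weighted filtrations}

\begin{definition}
A \emph{weighted filtration} of $M$ is a family $F=(F^s)_{s\in\mathbf R}$ of the form
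\[
F^s=\Span\{e\mid x_e\geq s\},
\]
where $e$ runs over a basis of $M$ and the $x_e$ are real numbers. Such a basis is \emph{adapted} to $F$, and $x_e$ is the \emph{level} of $e$. We call $F$ \emph{closed} if every $F^s$ is a subrepresentation.
\end{definition}

Equivalently, $F$ is a chain of graded subspaces $0\subsetneq X_1\subsetneq\cdots\subsetneq X_m=M$, its \emph{terms}, together with levels $s_1>\cdots>s_m$, where $X_j=F^{s_j}$. The multiset of levels at a vertex $v$ is determined by the numbers $\dim F^s_v$, so it is the same for all adapted bases.

Let $H$ be the closed filtration with terms $M_i$ and levels $\mu_i$. For any two chains of subspaces of a finite dimensional vector space, there is a basis such that each member of either chain is spanned by part of it (see for example \cite[Section 2.2.1]{HH}). Applying this at each vertex gives a basis adapted to both $F$ and $H$. We always write $x_e$ and $h_e$ for the levels of $e$ in $F$ and $H$, and set
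\[
D(F)=\sum_e(x_e-h_e)^2,\qquad g_e=\Theta_e-\kappa_eh_e .
\]
The space $F^s\cap H^{s'}$ is spanned by the $e$ with $x_e\geq s$ and $h_e\geq s'$. Hence, for any $c$ below all levels,
\begin{equation}\label{dist}
D(F)=\sum_e(x_e-c)^2+\sum_e(h_e-c)^2-2\int_c^\infty\!\!\int_c^\infty\dim(F^s\cap H^{s'})\,ds\,ds'.
\end{equation}
In particular $D(F)$ does not depend on the basis. Such bases are used only in the analysis, and the algorithm never computes one.

\begin{lemma}\label{key}
Fix a basis adapted to $H$.
\begin{enumerate}
\item For each $i$ we have $\sum_{h_e=\mu_i}g_e=0$.
\item If a subrepresentation $N$ is spanned by part of the basis, then $\sum_{e\in N}g_e\leq 0$.
\item If the basis is also adapted to a closed filtration $F$, then $\sum_e g_ex_e\leq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be as in (2), and let $N_i$ be the image of $N\cap M_i$ in $G_i$. The vectors $e\in N$ with $h_e=\mu_i$ give a basis of $N_i$, so their $g_e$ add up to $\Theta(N_i)-\mu_i\kappa(N_i)$. This is at most $0$ because $G_i$ is semistable, and it equals $0$ when $N=M$. This proves (1) and (2). For (3), take $c$ below all levels. Then
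\[
\sum_e g_ex_e=\sum_e g_e(x_e-c)=\int_c^\infty\sum_{e\in F^s}g_e\,ds\leq 0.\qedhere
\]
\end{proof}

\section{The main results}\label{results}

We first deduce Theorem \ref{A} from Lemma \ref{key}. We then estimate the effect of the two moves on $D$ in Lemmas \ref{push} and \ref{relabel}, and combine the estimates in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{A}]
Given a subrepresentation $N$, choose a basis adapted to $H$ that contains a basis of $N$. By Lemma \ref{key},
\[
\Theta(N)\leq\sum_{e\in N}\kappa_eh_e\leq\sum_{h_e>0}\kappa_eh_e=\Theta(M_l).
\]
If equality holds, then $N$ contains every $e$ with $h_e>0$, so $N\supseteq M_l$. If $M$ is unstable and $\Theta(M)=0$, then some $N$ has $\Theta(N)>0$, so $l\geq 1$.
\end{proof}

We turn to the algorithm. For an arrow $a:v\to w$ and a graded subspace $X$, the \emph{push} $\sigma_aX$ is the graded subspace that agrees with $X$ away from $v$ and $w$ and has
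\[
(\sigma_aX)_v=X_v\cap a^{-1}X_w,\qquad (\sigma_aX)_w=X_w+aX_v .
\]
Here $a^{-1}$ denotes the preimage, and $v\neq w$ because $Q$ is acyclic. Clearly $\sigma_a$ preserves inclusions. The map $X_v\to M_w/X_w$ induced by $a$ has kernel $(\sigma_aX)_v$ and image $(\sigma_aX)_w/X_w$. So the dimension falls at $v$ and rises at $w$ by the rank of this map. Thus $\dim\sigma_aX=\dim X$, and $\sigma_aX=X$ exactly when $X$ is closed under $a$.

It follows that $(\sigma_aF)^s=\sigma_a(F^s)$ defines a weighted filtration with the same multiset of levels as $F$.

\begin{lemma}\label{push}
For every weighted filtration $F$ and every arrow $a$, we have $D(\sigma_aF)\leq D(F)$. If we keep pushing along arrows under which some term is not closed, we reach a closed filtration after at most $n^3$ pushes.
\end{lemma}

\begin{proof}
Let $X$ be a graded subspace and $N$ a subrepresentation. Then
\[
\sigma_a(X\cap N)\subseteq\sigma_aX\cap\sigma_aN=\sigma_aX\cap N,
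\]
so $\dim(X\cap N)\leq\dim(\sigma_aX\cap N)$. Take $X=F^s$ and $N=H^{s'}$. In \eqref{dist}, the push leaves the two sums unchanged and does not decrease the integral. This proves the first claim.

For the second, number the vertices $1,\ldots,|Q_0|$ so that $v<w$ for every arrow $v\to w$. The integer $\sum_j\sum_v v\dim (X_j)_v$, where $X_j$ runs over the terms, lies between $0$ and $n^3$. Each of the pushes increases it.
\end{proof}

For an integer $t>K$, the \emph{relabeling} $R_tF$ is obtained by taking a basis adapted to $F$ and changing the level of each $e\in M_v$ from $x_e$ to $\phi_v(x_e)$, where
\[
\phi_v(x)=x+\frac{\Theta(v)-\kappa(v)x}{t}.
\]
Since $\kappa(v)<t$, the function $\phi_v$ is increasing. Hence $(R_tF)_v^{\phi_v(s)}=F_v^s$, and $R_tF$ does not depend on the basis. Also $\phi_v(x)$ is a convex combination of $x$ and $\Theta(v)/\kappa(v)$, so levels in $[-\Omega,\Omega]$ stay in that interval. Put $C=4\Omega^2K^2$.

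\begin{lemma}\label{relabel}
If $F$ is closed and has levels in $[-\Omega,\Omega]$, then
\[
D(R_tF)\leq\Big(1-\frac2t\Big)D(F)+\frac{C}{t^2}.
\]
\end{lemma}

\begin{proof}
Use a basis adapted to $F$ and $H$, and put $z_e=\Theta_e-\kappa_ex_e$. Then
\[
D(R_tF)=D(F)+\frac2t\sum_e z_e(x_e-h_e)+\frac1{t^2}\sum_e z_e^2 .
\]
The last sum is at most $C$, because $|z_e|\leq 2\Omega\kappa_e$. For the middle sum, note that $z_e=g_e-\kappa_e(x_e-h_e)$. Parts (3) and (1) of Lemma \ref{key}, together with $\kappa_e\geq1$, give
\[
\sum_e z_e(x_e-h_e)=\sum_e g_ex_e-\sum_e g_eh_e-\sum_e\kappa_e(x_e-h_e)^2\leq -D(F).\qedhere
\]
\end{proof}

The algorithm alternates the two moves.

\begin{algorithm}[H]
\caption{Harder-Narasimhan filtrations by pushing and relabeling}\label{alg}
\begin{algorithmic}
\Require A representation $M$ of $Q$ and weights $\Theta,\kappa$
\Ensure The Harder-Narasimhan filtration of $M$
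\State $F\gets$ the weighted filtration with all levels $0$
\For{$t=K+1,\ldots,T$, where $T=5\Omega^2K^6$,}
  \State $F\gets R_tF$
  \While{some term of $F$ is not closed under some arrow $a$}
    \State $F\gets\sigma_aF$ for the first such $a$
  \EndWhile
\EndFor
\State Let $X_1\subsetneq\cdots\subsetneq X_m$ be the terms of $F$ and $s_1>\cdots>s_m$ their levels
\State \Return $0$, $M$, and the $X_j$ with $j<m$ and $s_j-s_{j+1}>2/K^2$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main}
Algorithm \ref{alg} returns the Harder-Narasimhan filtration of $M$. It uses $O(\Omega^2K^6n^7|Q_1|)$ operations in $k$. The remaining work takes a number of bit operations polynomial in $\Omega$, $K$ and the size of $Q$.
\end{theorem}

\begin{proof}
Let $F_K$ be the initial filtration and $F_t$ the filtration after round $t$. Each is closed and has levels in $[-\Omega,\Omega]$. We claim that $D(F_t)\leq C/t$. By \eqref{gap}, $D(F_K)\leq n\Omega^2\leq C/K$. For $t>K$ we have $t\geq2$, so the two lemmas and induction give
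\[
D(F_t)\leq D(R_tF_{t-1})\leq\frac Ct\Big(\frac{t-2}{t-1}+\frac1t\Big)\leq\frac Ct .
\]
Therefore $D(F_T)<K^{-4}$. In a basis adapted to $F_T$ and $H$, this gives $|x_e-h_e|<K^{-2}$ for every $e$. By \eqref{gap}, any two basis vectors $e,f$ satisfy
\[
|x_e-x_f|<2/K^2\ \text{ if }h_e=h_f,\qquad x_e-x_f>2/K^2\ \text{ if }h_e>h_f .
\]
List the basis by decreasing $x_e$. Then $h_e$ is nonincreasing along the list, and it drops exactly where $x_e$ drops by more than $2/K^2$. The initial segments that end at these places span the subspaces $X_j$ selected by the algorithm. They also span $M_1,\ldots,M_{r-1}$, so the output is correct.

There are fewer than $T$ rounds, each with at most $n^3$ pushes. Testing the condition of the while loop and making a push take $O(n|Q_1|)$ matrix products and Gaussian eliminations, each of cost $O(n^3)$. A relabeling only reindexes the subspaces stored at each vertex and needs no operation in $k$. All levels are rational numbers in $[-\Omega,\Omega]$ with denominator dividing $T!$, so they have $O(T\log T)$ bits.
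\end{proof}

\begin{remark}
Take two vertices joined by parallel arrows $B_1,\ldots,B_q$, with $\Theta=(1,-1)$ and $\kappa=(1,1)$. Theorems \ref{A} and \ref{main} then produce the smallest subspace $V$ that maximizes $\dim V-\dim\sum_iB_iV$. So the shrunk subspace theorem that \cite{Che} quotes from \cite{IQS} follows from the argument above.
\end{remark}

\section{Completing Theorem B}\label{complete}

It remains to pass from the filtration to a one parameter subgroup. The formula is Zamora's \cite{Zam}, and we derive it from Lemma \ref{key}. In this section $k$ is algebraically closed and $M$ is unstable, so $r\geq2$.

\subsection{The quiver setting}
We follow the conventions of \cite[Section 4]{Che}. The group $\prod_v\GL(M_v)$ acts on representations by change of basis. The weight $\theta=K\Theta-\Theta(M)\kappa$ gives the character $\chi=\prod_v\det_v^{\theta(v)}$.

A one parameter subgroup $\lambda$ acts on a suitable basis by $\lambda(z)e=z^{x_e}e$ with $x_e\in\mathbf Z$. Let $F_\lambda$ be the weighted filtration with these levels. The element $\lambda(z)$ multiplies the matrix entry of an arrow from $e$ to $f$ by $z^{x_f-x_e}$. Hence $\lim_{z\to0}\lambda(z)\cdot M$ exists exactly when $F_\lambda$ is closed. The pairing with $\chi$ and the norm are
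\begin{equation}\label{pairing}
\langle\chi,\lambda\rangle=\sum_e\theta_ex_e,\qquad \|\lambda\|^2=\sum_e\kappa_ex_e^2 .
\end{equation}
These sums depend only on the multiset of levels at each vertex, so they may be evaluated in any basis adapted to $F_\lambda$. We call $\lambda$ \emph{maximally destabilizing} if it maximizes $\langle\chi,\lambda\rangle/\|\lambda\|$ among the nontrivial one parameter subgroups for which the limit exists.

\subsection{Maximally destabilizing one parameter subgroups}
Put $u_i=K\mu_i-\Theta(M)$ and $U=\big(\sum_iu_i^2\kappa(G_i)\big)^{1/2}$. The $u_i$ are strictly decreasing and $r\geq2$, so $U>0$.

\begin{theorem}\label{kempf}
The maximum of $\langle\chi,\lambda\rangle/\|\lambda\|$ is $U$. It is attained exactly when $F_\lambda$ has terms $M_1,\ldots,M_r$ and levels $cu_1,\ldots,cu_r$ for some $c>0$.

Explicitly, choose $c>0$ so that the $cu_i$ are integers with greatest common divisor $1$, and choose a basis adapted to $H$. Setting $\lambda(z)e=z^{cu_i}e$ when $h_e=\mu_i$ defines an indivisible maximally destabilizing one parameter subgroup.
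\end{theorem}

\begin{proof}
Let $\lambda$ be nontrivial with $F_\lambda$ closed, and take a basis adapted to $F_\lambda$ and $H$. With $u_e=Kh_e-\Theta(M)$ we have $\theta_e=Kg_e+\kappa_eu_e$. By \eqref{pairing}, Lemma \ref{key}(3) and the Cauchy-Schwarz inequality,
\[
\langle\chi,\lambda\rangle=K\sum_eg_ex_e+\sum_e\kappa_eu_ex_e\leq\sum_e\kappa_eu_ex_e\leq U\|\lambda\| .
\]
Equality forces $x_e=cu_e$ for all $e$, with $c>0$. Conversely, if $x_e=cu_e$ with $c>0$, then $\sum_eg_ex_e=0$ by Lemma \ref{key}(1), and both inequalities are equalities. The explicit $\lambda$ exists because the $u_i$ are rational, and it satisfies this condition.
\end{proof}

Gaussian elimination on the output of Algorithm \ref{alg} gives a basis adapted to $H$. This finishes the proof of Theorem \ref{B}.

\section{A short example}\label{example}

We run the algorithm on the complex representation of \cite[Section 5]{Che}. The quiver has four arrows $a_i:v_i\to y$. The space $M_{v_i}$ is a line spanned by $f_i$, the space $M_y$ has basis $e_1,\ldots,e_4$, and
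\[
a_1f_1=e_2,\qquad a_2f_2=e_1,\qquad a_3f_3=2e_1,\qquad a_4f_4=e_3 .
\]
The weights are $\Theta(v_i)=4$, $\Theta(y)=-4$ and $\kappa=1$, so $K=8$.

Here the given basis stays adapted to $F$ throughout. We record each level after round $t$ in units of $4/t$. In these units a relabeling adds $1$ at each $f_i$ and subtracts $1$ at each $e_j$. A push along $a_i$ exchanges the level of $f_i$ with that of the basis vector spanning its image, when the former is larger. The first six rounds give
\[
\begin{array}{c|ccc|cc|c}
t& f_2&f_3&e_1& f_1,f_4& e_2,e_3& e_4\\ \hline
9 &-1&1&1&-1&1&-1\\
10& 0&0&2& 0&0&-2\\
11& 1&1&1&-1&1&-3\\
12& 0&2&2& 0&0&-4\\
13& 1&1&3&-1&1&-5\\
14& 2&2&2& 0&0&-6
\end{array}
\]
Pushes only compare entries in the same block of columns, and the last row is constant on each block. So the pattern repeats, and the three blocks gain $2$, $0$ and $-6$ every six rounds. The levels tend to $4/3$, $0$ and $-4$, and the output is
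\[
0\subsetneq\Span(f_2,f_3,e_1)\subsetneq\Span(f_1,f_2,f_3,f_4,e_1,e_2,e_3)\subsetneq M .
\]
These are the slopes and the filtration found in \cite{Che}.

\appendix

\section{Bit complexity over the rational numbers}\label{bits}

Here $k=\mathbf Q$. We show that, after a small change to the algorithm, the entries of the stored subspaces have polynomially many bits. Scaling a matrix by a nonzero constant does not change the subrepresentations. We may therefore assume that all arrows have integer matrices, of operator norm at most $A$.

We use the height of a subspace \cite{Sch}. For $X\subseteq\mathbf Q^n$ of dimension $d$, let $\omega_X$ be a primitive integer vector spanning $\bigwedge^dX$, and put $\hgt X=\log\|\omega_X\|\geq0$, with the Euclidean norm. Coordinate subspaces have height $0$, and $\hgt X=\sum_v\hgt X_v$ when $X$ is graded. The entries of the reduced echelon basis of $X$ are, up to sign, ratios of coordinates of $\omega_X$. They therefore have $O(1+\hgt X)$ bits.

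\begin{lemma}\label{height}
For a graded subspace $X$ and an arrow $a:v\to w$, we have $\hgt\sigma_aX\leq\hgt X+n\log(1+A)$.
\end{lemma}

\begin{proof}
Extend $a$ by zero to an endomorphism of $\mathbf Q^n$, so that $a^2=0$. The polynomial $P(z)=\big(\bigwedge^d(1+za)\big)\omega_X$ has integer vectors as coefficients. Let $Z=X\cap\sigma_aX$, and let $b_1,\ldots,b_p\in X_v$ give a basis of $X/Z$. Then $ab_1,\ldots,ab_p$ give a basis of $\sigma_aX/Z$. Since $aZ\subseteq Z$ and $a^2=0$, the map $1+za$ has determinant $1$ on $Z$. Thus $P(z)$ is a nonzero constant multiple of
\[
\omega_Z\wedge(b_1+zab_1)\wedge\cdots\wedge(b_p+zab_p).
\]
Its leading coefficient is therefore a nonzero integer multiple of $\omega_{\sigma_aX}$. For complex $|z|=1$ we have $\|P(z)\|\leq(1+A)^n\|\omega_X\|$, and Cauchy's estimate gives the same bound for every coefficient.
\end{proof}

\begin{proposition}
In Algorithm \ref{alg}, take $T=9\Omega^2K^6$, round all levels down to multiples of $T^{-2}$ after each relabeling, and store subspaces in reduced echelon form. The resulting algorithm computes the Harder-Narasimhan filtration with a number of bit operations polynomial in $\Omega$, $K$ and the bit size of the input.
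\end{proposition}

\begin{proof}
Rounding is nondecreasing, so it does not depend on the adapted basis, and it preserves $[-\Omega,\Omega]$. It increases each $(x_e-h_e)^2$ by at most $4\Omega/T^2$, and hence increases $D$ by at most $4\Omega n/T^2\leq C/t^2$. The proof of Theorem \ref{main} now applies with $2C$ in place of $C$. Since $2C/T<K^{-4}$, the output is correct.

To bound the heights, put
\[
\Phi(F)=\int_{-\Omega}^{\Omega}\hgt F^s\,ds=\sum_v\int_{-\Omega}^{\Omega}\hgt F_v^s\,ds .
\]
Initially $\Phi=0$. A proper nonzero subspace in the flag at $v$ contributes its height times the gap between two consecutive levels at $v$. This gap is a multiple of $T^{-2}$. Relabeling shrinks it, so after rounding it is no larger than before. Thus a relabeling followed by rounding does not increase $\Phi$.

By Lemma \ref{height}, each of the at most $Tn^3$ pushes increases $\Phi$ by at most $2\Omega n\log(1+A)$. Every proper term of $F$ equals $F^s$ on a subinterval of $[-\Omega,\Omega]$ of length at least $T^{-2}$. Its height is therefore at most $2\Omega T^3n^4\log(1+A)$. So all stored matrices have polynomial bit size, and Gaussian elimination on them takes polynomially many bit operations \cite{Edm}.
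\end{proof}

\end{document}
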